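\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Z{{\mathcal{Z}}}
\def\HH{{\mathcal{H}}}
\def\LL{{\mathcal{L}}}
\def\A{{\mathcal{A}}}
\def\sph{{\mathbb{S}}}
\def\rz{{\mathbb{R}}}
\def\cz{{\mathbb{C}}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\wh{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Dimension-free semiclassical calculus for bosons and the mean field limit of arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

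\begin{abstract}
We construct a semiclassical calculus for $N$ bosons whose constants depend neither on $N$ nor on the dimension of the one particle space. It has a Calder\'on-Vaillancourt estimate, a sharp G{\aa}rding inequality, a notion of ellipticity and an Egorov theorem. It follows that the mean field limit requires no assumption on the initial state. Every $N$-boson state follows a mixture of Hartree solutions, uniformly over bounded product observables. The error has the optimal order $1/N$ when the pair potential is the Fourier transform of a finite measure, and it tends to $0$ for the Coulomb potential.
\end{abstract}
{\footnotesize{\it 2020 Mathematics subject classification}: 81S30, 81V70, 81Q20, 35Q55}
{\footnotesize\tableofcontents}

\section{Introduction}

The mean field limit for bosons is a semiclassical problem, with small parameter $\e=1/N$, on a phase-space of infinite dimension. This point of view goes back to Hepp \cite{Hep} and was developed by Ammari and Nier in \cite{AmNi1}. These authors began by listing the finite dimensional tools which are missing. One would like an algebra of observables which contains the usual hamiltonians, with a Calder\'on-Vaillancourt theorem, a notion of ellipticity and a G{\aa}rding inequality, and one would like an Egorov theorem in this algebra. They went around the difficulty by defining Wigner measures through finite dimensional projections. This has a price. Wigner measures exist only in the limit, they see only compact observables, and they can miss a part of the state, or all of it. This is the dimensional defect of compactness of \cite{AmNi1}.

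Our purpose is to construct such a calculus and to remove this restriction. Consider the hamiltonian
$$
H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1{N-1}\sum_{1\le i<j\le N}V(x_i-x_j)
$$
on symmetric functions, a state $\varrho(t)=e^{-itH_N}\varrho\, e^{itH_N}$ with reduced density matrices $\gamma^{(k)}(t)$ of trace one, and the Hartree equation
$$
i\partial_tz_t=-\Delta z_t+(V*|z_t|^2)z_t\,,\qquad z_0=z\,.
$$
When $\varrho$ is the product state $z^{\otimes N}$, the convergence of $\gamma^{(1)}(t)$ to $|z_t\ra\la z_t|$ is well understood, including for singular potentials and with the rate $1/N$ (see \cite{RoSc}\cite{ErSc}\cite{FKS}\cite{KnPi}\cite{CLS}). For general sequences of states, the Wigner measures are transported by the Hartree flow under compactness or energy assumptions (see \cite{AmNi2}\cite{AmNi3}\cite{AmNi4}). They describe bounded observables only when no mass is lost (see \cite{AmNi3}\cite{LNR}), and the rate in \cite{AFP} assumes a rate at time $0$. The Egorov type theorem of \cite{FGS} for Wick polynomials comes without positivity, so that it has to be tested on states already known to be classical. The quantitative de Finetti theorems of \cite{CKMR}\cite{BrHa}, which provide such a positivity, lose a power of the dimension or of its logarithm when they are uniform in the observables. The Weyl calculus of \cite{AJN} imposes summability conditions on the modes.

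We shall prove that \emph{every} state $\varrho$, for every $N$, has a probability measure $\mu$ on the unit sphere of $L^2$ such that
\begin{equation}\label{eq.intro}
\sup_{|A_1|,\dots,|A_k|\le1}\Big|\Tr\big[\gamma^{(k)}(t)\,A_1\otimes\cdots\otimes A_k\big]-\int\prod_{j=1}^k\la z_t,A_jz_t\ra\,d\mu(z)\Big|\le C\,\frac{k^2e^{32\kappa|t|}}{N}\,.
\end{equation}
Here $V(x)=\int e^{i\xi\cdot x}d\nu(\xi)$, the number $\kappa$ is the total variation of $\nu$, and $C$ is a universal constant. For $k=1$ this is an estimate in trace norm. The measure $\mu$ does not depend on $k$, on $t$ or on the hamiltonian. Nothing is assumed about the correlations, the energy or the localization of $\varrho$. The results are the following.
\begin{itemize}
\item There is a $*$-algebra of $N$-body operators which contains all the bounded one particle observables and the above interactions. In this algebra Wick symbols multiply up to $O(\e)$, the sharp G{\aa}rding inequality and a Calder\'on-Vaillancourt estimate hold, and elliptic elements are invertible (Section~\ref{se.alg}).
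\item The algebra is preserved by the $N$-body evolution, and symbols are transported by the Hartree flow up to $O(\e e^{16\kappa|t|})$ (Theorem~\ref{th.egorov}).
\item On the whole algebra any state is a probability measure up to $O(\e)$ (Theorem~\ref{th.measure}). This gives \eqref{eq.intro}, also for observables taken at different times (Theorem~\ref{th.main}).
\item For the Coulomb potential the left-hand side of \eqref{eq.intro} tends to $0$ uniformly over all states, with the same measure (Theorem~\ref{th.coulomb}).
\item The order $1/N$ is optimal. For general bounded pair operators both the G{\aa}rding inequality and the mean field limit of arbitrary states are false, and for $k=2$ the norm in \eqref{eq.intro} cannot be replaced by the trace norm (Subsection~\ref{se.opt}).
\end{itemize}

The method consists in replacing the Hilbert norm by $\sup_{|z|=1}|\la z^{\otimes N},\Psi\ra|$. The $N$-body Schr\"odinger equation satisfies a maximum principle for this norm and for a weighted version of it, with constants independent of $N$. No integration over the phase-space is needed, and this is why the dimension never appears.

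Several ideas are borrowed. Using the second order condition at a maximum point of $|\la z^{\otimes N},\Psi\ra|$, and then a duality argument, is the ``argmax rounding'' by which Jeronimo, Wu and Xu \cite{JWX} obtain finite de Finetti theorems. The case $t=0$ of \eqref{eq.intro} is close to that work and we claim no priority for it. To our knowledge the dynamical maximum principle, the calculus and the estimates for $t\neq0$ are new. Defining a class through estimates on the operators follows Beals \cite{Bea}, and sup norms over coherent states are familiar from Sj\"ostrand's algebra (see \cite{Sjo}\cite{Gro}). The passage from a Banach space bound to a spectral bound is in the spirit of \cite{Lax}.

The construction has limits. It is a calculus of principal symbols, without complete expansions, and it does not quantize every smooth function. For the Coulomb potential we only obtain a logarithmic rate. Planck's constant is fixed throughout. For the classical Coulomb problem, which is of a different nature, see the recent short time result \cite{HeLi}.

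The paper is organized as follows. Section~\ref{se.sup} introduces the sup norms. The algebra is studied in Section~\ref{se.alg}. Section~\ref{se.dyn} contains the maximum principle and the Egorov theorem, and the measure of a state is constructed in Section~\ref{se.meas}. Applications and counterexamples are gathered in Section~\ref{se.appli}. An approximation lemma for the Coulomb dynamics is proved in the appendix.

\section{Product states and sup norms}\label{se.sup}
After fixing the notations, we compute the action of one and two particle operators against product states, and we examine what happens at a maximum point.

\subsection{Notations}
Let $\Z$ be a separable complex Hilbert space, with a scalar product which is anti-linear on the left, and let $\sph$ be its unit sphere. Hilbert norms and operator norms are written $|\cdot|$. We fix $N\ge2$ and set $\e=1/N$ and $\HH=\bigvee^N\Z$. Except in Subsection~\ref{se.coul} and in the appendix, $C$ denotes universal constants.

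We write $z^N$ for $z^{\otimes N}$. The vectors $z^N$, $z\in\sph$, form a total family in $\HH$. The \emph{Wick symbol} of $T\in\LL(\HH)$ is
$$
\sigma(T)(z)=\la z^N,Tz^N\ra\,,\qquad z\in\sph\,.
$$
Set $P_z=|z\ra\la z|$, $Q_z=1-P_z$ and $d(z,w)=(1-|\la z,w\ra|^2)^{1/2}$. The operator $P_z-P_w$ has norm $d(z,w)$ and trace norm $2d(z,w)$. In particular $d$ satisfies the triangle inequality.

A \emph{pair operator} is an element $W$ of $\LL(\Z\otimes\Z)$ which commutes with the exchange of the two factors. Its mean field $W_z\in\LL(\Z)$ is defined by $\la a,W_zb\ra=\la a\otimes z,W\,b\otimes z\ra$. It satisfies
\begin{equation}\label{eq.Wz}
(W_z)^*=(W^*)_z\,,\qquad |W_z-W_w|\le2|W|\,d(z,w)\,.
\end{equation}
For $B\in\LL(\Z)$ and for a pair operator $W$ we define on $\HH$
$$
\wh B=\frac1N\sum_{j=1}^NB_j\,,\qquad \wh W=\frac2{N(N-1)}\sum_{i<j}W_{ij}\,,
$$
where the indices indicate the particles on which the operators act. With the scaling of \cite{AmNi1}, $\wh B$ is $d\Gamma(B)$.

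For $\Theta\in\Z\otimes\Z$ let $|\Theta|_\pi\in[0,+\infty]$ be the sum of its Schmidt coefficients, that is its projective norm.

\begin{definition}
A pair operator $W$ is admissible when
$$
\kappa(W)=\max\Big\{|W|\,,\ \sup_{u,v\in\sph}|W(u\otimes v)|_\pi\,,\ \sup_{u,v\in\sph}|W^*(u\otimes v)|_\pi\Big\}<+\infty\,.
$$
\end{definition}
The main example is the multiplication by $V(x-y)$ for $\Z=L^2(\rz^n)$, where $V(x)=\int e^{i\xi\cdot x}d\nu(\xi)$ is even. Then $W(u\otimes v)=\int(e^{i\xi\cdot x}u)\otimes(e^{-i\xi\cdot y}v)\,d\nu(\xi)$, so that $\kappa(W)\le|\nu|(\rz^n)$.

\subsection{Sup norms}
For $z\in\sph$ introduce the weight $\omega_z(w)=(\e+d(z,w)^2)^{1/2}$ and the following norms on $\HH$:
$$
\|\Psi\|_{z,m}=\sup_{w\in\sph}\frac{|\la w^N,\Psi\ra|}{\omega_z(w)^m}\quad(m=0,1,2)\,,\qquad \|\Psi\|_\infty=\|\Psi\|_{z,0}\,.
$$
They are continuous for the Hilbert norm. One has $\|z^N\|_\infty=1$ and $\|\Psi\|_\infty\le2\|\Psi\|_{z,2}$. When $\Psi$ is given, and for $u,v\perp w$, we write
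$$
F(w)=\la w^N,\Psi\ra\,,\quad F'(w;u)=\la u\otimes w^{N-1},\Psi\ra\,,\quad F''(w;u,v)=\la u\otimes v\otimes w^{N-2},\Psi\ra\,.
$$
These expressions are anti-linear in $u$ and in $v$. Let $|F'(w)|$ and $|F''(w)|$ be the suprema of their moduli over unit vectors $u,v\perp w$. Since $F''$ is symmetric, polarization and the parallelogram law show that the second supremum can be restricted to $u=v$.

\begin{lem}\label{le.bern}
The estimates
$$
|F'(w)|\le7\sqrt\e\;\omega_z(w)^m\|\Psi\|_{z,m}\,,\qquad |F''(w)|\le7\e\,\|\Psi\|_\infty
$$
hold for all $z,w\in\sph$ and $m=0,1,2$.
\end{lem}
\proof For a unit vector $u\perp w$ consider the polynomial
$$
p(\zeta)=\la(w+\bar\zeta u)^{N},\Psi\ra=F(w)+N\zeta F'(w;u)+\tfrac{N(N-1)}2\zeta^2F''(w;u,u)+\cdots
$$
If $|\zeta|=\sqrt\e$, the unit vector $w'=(1+\e)^{-1/2}(w+\bar\zeta u)$ satisfies $d(w,w')\le\sqrt\e$, hence $\omega_z(w')\le2\omega_z(w)$. Since $(1+\e)^{N/2}\le\sqrt e$, we get $|p(\zeta)|\le2^m\sqrt e\,\omega_z(w)^m\|\Psi\|_{z,m}$ on this circle. Both bounds follow from Cauchy's inequalities and $4\sqrt e<7$. \fin

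\begin{lem}\label{le.action}
(i) For $B\in\LL(\Z)$ one has
\begin{equation}\label{eq.one}
\la w^N,\wh B\Psi\ra=\la w,Bw\ra F(w)+F'(w;Q_wB^*w)\,.
\end{equation}
Consequently $\|\wh B\Psi\|_{z,m}\le C|B|\,\|\Psi\|_{z,m}$. If $\la z,Bz\ra=0$, then $\|\wh B\Psi\|_{z,m+1}\le C|B|\,\|\Psi\|_{z,m}$ for $m=0,1$.\\
(ii) For an admissible $W$ one has
\begin{equation}\label{eq.two}
\Big|\la w^N,\wh W\Psi\ra-\la w,W_ww\ra F(w)-2F'(w;Q_wW_w^*w)\Big|\le\kappa(W)\,|F''(w)|\,.
\end{equation}
\end{lem}
\proof By symmetry $\la w^N,\wh B\Psi\ra=\la B^*w\otimes w^{N-1},\Psi\ra$. The decomposition $1=P_w+Q_w$ gives \eqref{eq.one}. The bounds follow from Lemma~\ref{le.bern}, from $\sqrt\e\le\omega_z$ and from $|\la w,Bw\ra-\la z,Bz\ra|\le2|B|d(z,w)$.

In the same way $\la w^N,\wh W\Psi\ra=\la W^*(w\otimes w)\otimes w^{N-2},\Psi\ra$, and
$$
W^*(w\otimes w)=\la w,W_w^*w\ra\,w\otimes w+u\otimes w+w\otimes u+\Theta\,,
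$$
with $u=Q_wW_w^*w$ and $\Theta=(Q_w\otimes Q_w)W^*(w\otimes w)$. The Schmidt decomposition of $\Theta$ involves only vectors orthogonal to $w$, and $|\Theta|_\pi\le\kappa(W)$. This proves \eqref{eq.two}. \fin

\subsection{Maximum points}
At a point where the supremum is reached, the derivatives are controlled by the value at that very point.

\begin{lem}\label{le.max}
Let $\Psi\neq0$, $z\in\sph$, $m\in\{0,2\}$ and $\varphi=\log\omega_z^m$. The supremum which defines $\|\Psi\|_{z,m}$ is attained. At any maximum point $w$ one has
\begin{equation}\label{eq.crit}
N\re\frac{F'(w;u)}{F(w)}=D\varphi(w)u\qquad\text{for all }u\perp w\,,
\end{equation}
and
\begin{equation}\label{eq.hess}
|F'(w)|\le\sqrt\e\,|F(w)|\,,\qquad |F''(w)|\le\frac4{N-1}|F(w)|\,.
\end{equation}
When $m=0$, $F'(w;\cdot)=0$.
\end{lem}
\proof The functions $F$ and $w\mapsto\e+1-|\la z,w\ra|^2$ are weakly continuous on the closed unit ball. For $F$ this holds because $\Psi$ is a limit of finite sums of elementary tensors. Hence $|F(w)|(\e+1-|\la z,w\ra|^2)^{-m/2}$ has a positive maximum on the ball. A maximum point lies on $\sph$, since otherwise $w/|w|$ would give a larger value.

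Let $u\perp w$ be a unit vector and set $w_s=(1+s^2)^{-1/2}(w+su)$ for $s\in\rz$. The function
$$
g(s)=\log|\la(w+su)^N,\Psi\ra|-\frac N2\log(1+s^2)-\varphi(w_s)
$$
is maximal at $s=0$, and $g'(0)=0$ is \eqref{eq.crit}. Set $q(s)=d(z,w_s)^2$. Since $|\la z,u\ra|\le d(z,w)$, we have $|q'(0)|\le2d(z,w)$. Moreover $q''(0)=2|\la z,w\ra|^2-2|\la z,u\ra|^2\le2$. For $m=2$, where $\varphi(w_s)=\log(\e+q(s))$, this gives
$$
|D\varphi(w)u|\le\frac{2d(z,w)}{\e+d(z,w)^2}\le\sqrt N\,,\qquad \frac{d^2}{ds^2}\varphi(w_s)\Big|_{s=0}\le2N\,.
$$
For $m=0$ both quantities vanish. Replacing $u$ by $e^{i\theta}u$ in \eqref{eq.crit} yields the statements about $F'$. Finally $g''(0)\le0$ implies
$$
N(N-1)\re\frac{F''(w;u,u)}{F(w)}\le N^2\Big|\frac{F'(w;u)}{F(w)}\Big|^2+N+2N\le4N\,,
$$
and we rotate $u$ once more. \fin

\begin{remark}\label{re.env}
The lemma will be combined with the following fact. Let $M(t)=\sup_wf(t,w)$ be positive and locally Lipschitz. Assume that $M$ is differentiable at $t_0$, that $M(t_0)=f(t_0,w)$, and that $f(\cdot,w)$ is differentiable at $t_0$. Then $(\log M)'(t_0)=\partial_t\log f(t_0,w)$, because $\log M-\log f(\cdot,w)$ has a minimum at $t_0$.
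\end{remark}

\section{An algebra of semiclassical observables}\label{se.alg}
A function is of class $C^{1,1}$ when it is affine near every point up to a quadratic error. We ask the same of an operator. The role of the affine functions is played by the operators $\wh B$.

\subsection{Definition and examples}
\begin{definition}\label{de.class}
Let $T\in\LL(\HH)$ and $z\in\sph$. An operator $B\in\LL(\Z)$ is tangent to $T$ at $z$ with bound $\Lambda$ when $|B|\le\Lambda$ and
$$
\|(T-\wh B)\Psi\|_{z,2}\le\Lambda\|\Psi\|_\infty\,,\qquad \|(T-\wh B)^*\Psi\|_{z,2}\le\Lambda\|\Psi\|_\infty\qquad\text{for all }\Psi\in\HH\,.
$$
We denote by $\tn T$ the infimum of the numbers $\Lambda$ such that $T$ has a tangent operator with bound $\Lambda$ at every $z\in\sph$. We set $\A=\{T\in\LL(\HH):\tn T<+\infty\}$.
\end{definition}
The map $\tn\cdot$ is a seminorm, and a norm by Corollary~\ref{co.cv} below. It is invariant under $T\mapsto T^*$ and under conjugation by $G^{\otimes N}$ for any unitary $G$ on $\Z$.

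\begin{prop}\label{pr.ex}
(i) For $B\in\LL(\Z)$ one has $\tn{\wh B}\le|B|$.\\
(ii) For an admissible $W$, the operator $2W_z-\la z,W_zz\ra$ is tangent to $\wh W$ at $z$ with bound $C\kappa(W)$.
\end{prop}
\proof The first statement is obvious. For the second one set $B^z=2W_z-\la z,W_zz\ra$, so that $|B^z|\le3|W|$. By \eqref{eq.one}, \eqref{eq.two} and Lemma~\ref{le.bern},
$$
|\la w^N,(\wh W-\wh{B^w})\Psi\ra|\le7\e\,\kappa(W)\|\Psi\|_\infty\,.
$$
Next \eqref{eq.Wz} gives $|B^w-B^z|\le C|W|d(z,w)$, while
$$
|\la w,(B^w-B^z)w\ra|=\big|\Tr\big[W\,(P_w-P_z)\otimes(P_w-P_z)\big]\big|\le4|W|d(z,w)^2\,.
$$
Hence \eqref{eq.one} and Lemma~\ref{le.bern} bound $|\la w^N,(\wh{B^w}-\wh{B^z})\Psi\ra|$ by $C|W|\omega_z(w)^2\|\Psi\|_\infty$. The same argument applies to $W^*$. \fin

\begin{lem}\label{le.basic}
Assume that $B^w$ is tangent to $T$ at $w$ with bound $\Lambda$, for every $w\in\sph$. Then
\begin{eqnarray}
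&&|\sigma(T)(w)-\la w,B^ww\ra|\le\Lambda\e\,,\label{eq.b1}\\
&&\big|\la w^N,T\Psi\ra-\sigma(T)(w)F(w)\big|\le\Lambda|F'(w)|+2\Lambda\e\|\Psi\|_\infty\,,\label{eq.b2}\\
&&\|T\Psi\|_\infty\le\big(\sup|\sigma(T)|+9\Lambda\sqrt\e\big)\|\Psi\|_\infty\,,\qquad\|T\Psi\|_{z,2}\le C\Lambda\|\Psi\|_{z,2}\,.\label{eq.b3}
\end{eqnarray}
\end{lem}
\proof Since $\omega_w(w)^2=\e$, the definition gives $|\la w^N,(T-\wh{B^w})\Psi\ra|\le\Lambda\e\|\Psi\|_\infty$. The choice $\Psi=w^N$ yields \eqref{eq.b1}, and then \eqref{eq.one} yields \eqref{eq.b2}. The estimates \eqref{eq.b3} follow from \eqref{eq.b2} and Lemma~\ref{le.bern}. For the second one use also $|\sigma(T)|\le2\Lambda$ and $\e\|\Psi\|_\infty\le2\omega_z(w)^2\|\Psi\|_{z,2}$. \fin

\subsection{Composition}
\begin{prop}\label{pr.prod}
Let $\Lambda\ge1$ and $\beta=1+9\Lambda\sqrt\e$. If $\tn{T_j}\le\Lambda$ and $\sup|\sigma(T_j)|\le1$ for $j=1,\dots,k$, then
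$$
\tn{T_1\cdots T_k}\le Ck^2\Lambda^2\beta^k\,,\qquad \sup\Big|\sigma(T_1\cdots T_k)-\prod_{j=1}^k\sigma(T_j)\Big|\le C\e k^2\Lambda^2\beta^k\,.
$$
In particular $\A$ is a $*$-algebra, and all $T_1,T_2\in\A$ satisfy
\begin{equation}\label{eq.prod}
\tn{T_1T_2}\le C\tn{T_1}\,\tn{T_2}\,,\qquad\sup|\sigma(T_1T_2)-\sigma(T_1)\sigma(T_2)|\le C\e\,\tn{T_1}\,\tn{T_2}\,.
\end{equation}
\end{prop}
\proof By continuity in $\Lambda$ we may assume $\tn{T_j}<\Lambda$. Fix $z$, let $B^{(j)}$ be tangent to $T_j$ at $z$ with bound $\Lambda$, and set
$$
b_j=\la z,B^{(j)}z\ra\,,\quad L_j=\wh{B^{(j)}}-b_j\,,\quad R_j=T_j-\wh{B^{(j)}}\,,\quad D_j=T_j-b_j=L_j+R_j\,.
$$
Write $D_iD_j=L_iL_j+R_iL_j+D_iR_j$. We apply Lemma~\ref{le.action}~(i) twice to the first term and once to the second term, and we apply \eqref{eq.b3} to the third one. This gives
$$
\|D_iD_j\Psi\|_{z,2}\le C\Lambda^2\|\Psi\|_\infty\,.
$$
Two telescopic expansions lead to
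$$
T_1\cdots T_k=\prod_lb_l+\sum_j\Big(\prod_{l\neq j}b_l\Big)(L_j+R_j)+\sum_{i<j}\Big(\prod_{l<j,\,l\neq i}b_l\Big)D_iD_jT_{j+1}\cdots T_k\,.
$$
By Lemma~\ref{le.basic} we have $|b_l|\le\beta$ and $\|T_l\Psi\|_\infty\le\beta\|\Psi\|_\infty$. The product $T_k^*\cdots T_1^*$ is expanded in the same way. Therefore
$$
B=\prod_lb_l+\sum_j\Big(\prod_{l\ne j}b_l\Big)(B^{(j)}-b_j)
$$
is tangent to $T_1\cdots T_k$ at $z$ with bound $Ck^2\Lambda^2\beta^k$. Since $\la z,Bz\ra=\prod_lb_l$, the estimate of the symbol follows from \eqref{eq.b1}. Finally \eqref{eq.prod} is obtained by homogeneity, because $\tn T\le1/2$ implies $|\sigma(T)|\le1$. \fin

\subsection{G{\aa}rding and Calder\'on-Vaillancourt inequalities}
The next inequality allows an additional one particle term at no cost. This will be used in Section~\ref{se.meas}.

\begin{thm}\label{th.garding}
For any self-adjoint $T\in\A$ and any self-adjoint $A\in\LL(\Z)$,
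$$
\inf_{\sph}\sigma(T+\wh A)-2\e\tn T\ \le\ T+\wh A\ \le\ \sup_{\sph}\sigma(T+\wh A)+2\e\tn T\,.
$$
\end{thm}
\proof It suffices to prove the upper bound. Call $c$ the right-hand side. Fix $z\in\sph$ and set $\Psi_s=e^{s(T+\wh A)}z^N$ and $M(s)=\|\Psi_s\|_\infty$. At a maximum point $w$ for $\Psi_s$ we have $|F(w)|=M(s)$ and $F'(w;\cdot)=0$. Hence \eqref{eq.one} and \eqref{eq.b2} give
$$
\partial_s\log|\la w^N,\Psi_s\ra|=\re\frac{\la w^N,(T+\wh A)\Psi_s\ra}{\la w^N,\Psi_s\ra}\le c\,.
$$
By Remark~\ref{re.env} and $M(0)=1$, we obtain $\la z^N,e^{s(T+\wh A)}z^N\ra\le M(s)\le e^{cs}$ for all $s\ge0$. Letting $s\to+\infty$ shows that the spectral projection of $T+\wh A$ on $(c,+\infty)$ annihilates $z^N$. These vectors form a total family, so the projection vanishes. \fin

\begin{cor}\label{co.cv}
All $T,T_1,T_2\in\A$ satisfy
$$
|T|\le2\sup|\sigma(T)|+4\e\tn T\,,\qquad \sup|\sigma(T)|^2\le|T|^2\le\sup|\sigma(T)|^2+C\e\tn T^2\,,
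$$
and $|[T_1,T_2]|\le C\e\tn{T_1}\,\tn{T_2}$.
\end{cor}
\proof Apply Theorem~\ref{th.garding} to the real and imaginary parts of $T$, and then to $T^*T$ with the help of \eqref{eq.prod}. For the commutator, combine the first inequality with \eqref{eq.prod}. \fin

\subsection{Ellipticity}
\begin{prop}\label{pr.ell}
There is a universal constant $C_0$ with the following property. If $\tn T\le1$ and $\inf|\sigma(T)|\ge\delta\ge C_0\sqrt\e$, then $T$ is invertible and
$$
\tn{T^{-1}}\le C\delta^{-4}\,,\qquad\sup|\sigma(T^{-1})-\sigma(T)^{-1}|\le C\e\delta^{-4}\,.
$$
\end{prop}
\proof Note that $\delta\le2$, and use tangent operators with bound $\Lambda=2$. By \eqref{eq.prod} and Theorem~\ref{th.garding}, both $T^*T$ and $TT^*$ are bounded from below by $\delta^2-C\e>0$. Hence $T$ is invertible.

Evaluate \eqref{eq.b2} at the maximum points of Lemma~\ref{le.max}, first for $m=0$ and then for $m=2$. When $C_0$ is large this gives
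$$
\|T\Psi\|_\infty\ge\frac\delta2\|\Psi\|_\infty\,,\qquad\|T\Psi\|_{z,2}\ge\frac\delta2\|\Psi\|_{z,2}-4\|\Psi\|_\infty\,.
$$
Since $\|T\Psi\|_\infty\le2\|T\Psi\|_{z,2}$, it follows that $\|T^{-1}\Psi\|_{z,2}\le C\delta^{-2}\|\Psi\|_{z,2}$.

Write $T=b+L+R$ at $z$, as in the proof of Proposition~\ref{pr.prod}. Then $|b|\ge\delta/2$ by \eqref{eq.b1}. The operator $G=b^{-1}-b^{-2}L$ has the form $\wh B$ with $|B|\le C\delta^{-2}$ and $\la z,Bz\ra=b^{-1}$, and
$$
T^{-1}-G=T^{-1}(b^{-2}L^2-RG)\,.
$$
Thus $\|(T^{-1}-G)\Psi\|_{z,2}\le C\delta^{-4}\|\Psi\|_\infty$. The same argument applies to $T^*$, and \eqref{eq.b1} gives the symbol. \fin

\section{Mean field dynamics}\label{se.dyn}
Let $h$ be any self-adjoint operator on $\Z$, bounded or not. Let $W$ be a self-adjoint admissible pair operator, and set $\kappa=\kappa(W)$. We consider
\begin{equation}\label{eq.HN}
H_N=\sum_{j=1}^Nh_j+\frac1{N-1}\sum_{i<j}W_{ij}
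\end{equation}
and the flow $\Phi_t$ of the Hartree equation $i\partial_tz=hz+W_zz$.

Both are handled in the interaction picture. Let $W(t)=(e^{ith})^{\otimes2}\,W\,(e^{-ith})^{\otimes2}$. This family is strongly continuous and $\kappa(W(t))=\kappa$. Define the unitary propagator $U(t,s)$, with $U(s,s)=1$, and the curves $y_t\in\sph$ by
\begin{equation}\label{eq.inter}
i\partial_tU(t,s)=\frac N2\wh{W(t)}\,U(t,s)\,,\qquad i\partial_ty_t=W(t)_{y_t}\,y_t\,.
\end{equation}
The second equation has a locally Lipschitz vector field and preserves the norm, so its solutions are global. Then $e^{-itH_N}=(e^{-ith})^{\otimes N}U(t,0)$ and $\Phi_t(y_0)=e^{-ith}y_t$.

\subsection{A maximum principle}
The generator of $U(t,s)$ has a norm of order $N$. Nevertheless the sup norms grow at a rate of order one.

\begin{prop}\label{pr.maxp}
For any solution $y_t$ of \eqref{eq.inter}, any $\Psi\in\HH$ and $m\in\{0,2\}$,
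$$
\|U(t,s)\Psi\|_{y_t,m}\le e^{8\kappa|t-s|}\,\|\Psi\|_{y_s,m}\,.
$$
\end{prop}
\proof Take $\Psi\ne0$. Set $F_t(w)=\la w^N,U(t,s)\Psi\ra$, $\varphi_t=\log\omega_{y_t}^m$ and $M(t)=\sup_w|F_t(w)|e^{-\varphi_t(w)}$. The function $M$ is positive and locally Lipschitz. By Remark~\ref{re.env} it suffices to prove
\begin{equation}\label{eq.goal}
\big|\partial_t\log|F_t(w)|-\partial_t\varphi_t(w)\big|\le8\kappa
\end{equation}
when $w$ is a maximum point at time $t$. We write $W$ for $W(t)$ and $y$ for $y_t$, and we set $u=Q_wW_ww$. By \eqref{eq.two} and \eqref{eq.hess},
$$
\frac{\partial_tF_t(w)}{F_t(w)}=-\frac{iN}2\la w,W_ww\ra+N\,\frac{F_t'(w;iu)}{F_t(w)}+r\,,\qquad|r|\le\frac N2\cdot\frac{4\kappa}{N-1}\le4\kappa\,.
$$
The first term is purely imaginary. By \eqref{eq.crit} the real part of the second one is $D\varphi_t(w)(iu)$. This proves \eqref{eq.goal} for $m=0$.

For $m=2$ it remains to bound $\partial_t\varphi_t(w)+D\varphi_t(w)(-iu)$ by $4\kappa$. Up to a multiple of $iw$, which only changes the phase, $-iu$ is the vector field of \eqref{eq.inter} at $w$. Hence this quantity is the derivative of $\log(\e+1-\Tr[P_yP_w])$ when both $y$ and $w$ follow \eqref{eq.inter}. Along two such solutions
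$$
\frac d{dt}\Tr[P_yP_w]=-i\Tr\big[(W_y-W_w)\,[P_y,P_w]\big]\,.
$$
The commutator $[P_y,P_w]=[P_y,P_w-P_y]$ has trace norm at most $2d(y,w)$. By \eqref{eq.Wz} the right-hand side is bounded by $4\kappa\,d(y,w)^2\le4\kappa\,\omega_y(w)^2$. This ends the proof. \fin

\subsection{Egorov theorem}
\begin{thm}\label{th.egorov}
For any $T\in\A$ and any $t\in\rz$, the operator $T(t)=e^{itH_N}Te^{-itH_N}$ belongs to $\A$, with
$$
\tn{T(t)}\le Ce^{16\kappa|t|}\tn T\,,\qquad\sup_{\sph}\big|\sigma(T(t))-\sigma(T)\circ\Phi_t\big|\le C\e\,e^{16\kappa|t|}\tn T\,.
$$
\end{thm}
\proof Conjugation by $(e^{-ith})^{\otimes N}$ preserves $\tn\cdot$ and transports symbols exactly. It is therefore enough to study $\tilde T=U(0,t)TU(t,0)$. We take $t\ge0$, the other case being identical. Fix $y_0\in\sph$ and $\Lambda>\tn T$, and let $B(t)$ be tangent to $T$ at $y_t$ with bound $\Lambda$. We transport it backwards along the curve $y_s$.

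For $B\in\LL(\Z)$ one has
$$
\frac{iN}2\big[\wh{W(s)},\wh B\big]=\wh K\qquad\text{with}\qquad K=\frac i2\big[W(s),B\otimes1+1\otimes B\big]\,.
$$
The pair operator $K$ is admissible, with $\kappa(K)\le2\kappa|B|$. Let $K(s)$ be the pair operator associated with $B(s)$, and solve on $[0,t]$ the linear equation
\begin{equation}\label{eq.B}
\partial_sB(s)=-2K(s)_{y_s}+\la y_s,K(s)_{y_s}y_s\ra\,.
\end{equation}
Its right-hand side has norm at most $6\kappa|B(s)|$. Picard's iteration gives a strongly $C^1$ solution with $|B(s)|\le\Lambda e^{6\kappa(t-s)}$. By Proposition~\ref{pr.ex}, $-\partial_sB(s)$ is tangent to $\wh{K(s)}$ at $y_s$ with bound $C\kappa|B(s)|$. Differentiating $U(0,s)\wh{B(s)}U(s,0)$ leads to
$$
\tilde T-\wh{B(0)}=U(0,t)\big(T-\wh{B(t)}\big)U(t,0)+\int_0^tU(0,s)\big(\wh{K(s)}+\wh{\partial_sB(s)}\big)U(s,0)\,ds\,.
$$
In each term we apply Proposition~\ref{pr.maxp} with $m=0$ to the right factor and with $m=2$ to the left factor:
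$$
\|(\tilde T-\wh{B(0)})\Psi\|_{y_0,2}\le\Lambda\Big(e^{16\kappa t}+C\kappa\int_0^te^{16\kappa s+6\kappa(t-s)}ds\Big)\|\Psi\|_\infty\le C\Lambda e^{16\kappa t}\|\Psi\|_\infty\,.
$$
The adjoint identity is estimated in the same way. Hence $B(0)$ is tangent to $\tilde T$ at $y_0$ with bound $C\Lambda e^{16\kappa t}$, which proves the first estimate.

Finally $\la y,K_yy\ra=\la y,i[W(s)_y,B]y\ra$. Thus \eqref{eq.inter} and \eqref{eq.B} show that $\la y_s,B(s)y_s\ra$ does not depend on $s$. The second estimate follows from \eqref{eq.b1}, applied to $\tilde T$ at $y_0$ and to $T$ at $y_t$. \fin

\section{The measure of a state at fixed $N$}\label{se.meas}
In finite dimension Wigner measures come from the asymptotic positivity of the quantization. Theorem~\ref{th.garding} plays the same role here, and no limit has to be taken. A state is a non negative operator $\varrho$ on $\HH$ with trace one.

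\begin{thm}\label{th.measure}
For every state $\varrho$ there is a Borel probability measure $\mu$ on $\sph$, invariant under $z\mapsto e^{i\theta}z$, such that $\gamma^{(1)}=\int P_z\,d\mu(z)$ and
$$
\Big|\Tr[\varrho T]-\int_{\sph}\sigma(T)\,d\mu\Big|\le2\e\,\tn T\qquad\text{for all }T\in\A\,.
$$
\end{thm}
\proof \textbf{i)} For a real bounded continuous function $f$ on $\sph$ set
$$
p(f)=\inf\Big\{\Tr[\varrho(T+\wh A)]+2\e\tn T\ :\ T=T^*\in\A,\ A=A^*\in\LL(\Z),\ \sigma(T+\wh A)\ge f\Big\}\,.
$$
Theorem~\ref{th.garding} gives $p(f)\ge\inf f$. The choice $T=0$, $A=\sup f$ gives $p(f)\le\sup f$. The functional $p$ is sublinear, so the Hahn-Banach theorem provides a linear form $\ell\le p$. Since $\ell(f)\le\sup f$ for all $f$, this form is positive and $\ell(1)=1$. Applying $\ell\le p$ to $\pm\sigma(T)$ and to $\pm\sigma(\wh A)$, we obtain for self-adjoint operators
\begin{equation}\label{eq.ell}
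|\ell(\sigma(T))-\Tr[\varrho T]|\le2\e\tn T\,,\qquad\ell(\sigma(\wh A))=\Tr[\gamma^{(1)}A]\,.
\end{equation}
\textbf{ii)} The closed unit ball of $\Z$ is compact and metrizable for the weak topology, and its weak Borel sets are its norm Borel sets. By the Riesz theorem there is a probability measure $\mu$ on the ball such that $\ell(f|_{\sph})=\int f\,d\mu$ for all weakly continuous $f$. Let $\Pi_n$ be finite rank orthogonal projections which increase to $1$. By \eqref{eq.ell}, $\int|\Pi_nz|^2d\mu=\Tr[\gamma^{(1)}\Pi_n]\to1$. Hence $\mu$ is carried by $\sph$.

For a self-adjoint $T\in\LL(\HH)$ consider $f(z)=\la z^N,Tz^N\ra$ on the ball. The function $f\circ\Pi_n$ is weakly continuous, and $|f(z)-f(\Pi_nz)|\le2N|T|\,|(1-\Pi_n)z|$. By the Cauchy-Schwarz inequality for $\ell$ and by \eqref{eq.ell},
$$
|\ell(f-f\circ\Pi_n)|\le2N|T|\,\Tr[\gamma^{(1)}(1-\Pi_n)]^{1/2}\longrightarrow0\qquad(n\to\infty)\,.
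$$
Dominated convergence then gives $\ell(\sigma(T))=\int\sigma(T)\,d\mu$.

\noindent\textbf{iii)} With \eqref{eq.ell} this proves the formula for $\gamma^{(1)}$ and the estimate for self-adjoint $T$. For a general $T$, apply the estimate to $\frac12(e^{i\theta}T+e^{-i\theta}T^*)$ for all $\theta$. Averaging $\mu$ over the phase does not change the integral of any symbol. \fin

The measure $\mu$ need not be unique. In the sequel we fix one for each state.

\section{Examples and applications}\label{se.appli}

\subsection{The mean field limit of an arbitrary state}
\begin{thm}\label{th.main}
Let $\varrho$ be any state on $\bigvee^N\Z$ and let $\mu$ be given by Theorem~\ref{th.measure}. Let $H_N$ be any hamiltonian \eqref{eq.HN}. Let $A_1,\dots,A_k\in\LL(\Z)$ have norms at most $1$, and set $a_j(z)=\la z,A_jz\ra$.\\
(i) For all $t_1,\dots,t_k\in[-\tau,\tau]$,
$$
\Big|\Tr\big[\varrho\,\wh{A_1}(t_1)\cdots\wh{A_k}(t_k)\big]-\int\prod_{j=1}^ka_j(\Phi_{t_j}z)\,d\mu(z)\Big|\le C\,\frac{k^2e^{32\kappa\tau}}N\,.
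$$
(ii) For $k\le N$ and $t\in\rz$,
$$
\Big|\Tr\big[\gamma^{(k)}(t)\,A_1\otimes\cdots\otimes A_k\big]-\int\prod_{j=1}^ka_j(\Phi_tz)\,d\mu(z)\Big|\le C\,\frac{k^2e^{32\kappa|t|}}N\,.
$$
In particular $\Tr\big|\gamma^{(1)}(t)-\int P_{\Phi_tz}\,d\mu(z)\big|\le Ce^{32\kappa|t|}/N$.
\end{thm}
\proof By Proposition~\ref{pr.ex} and Theorem~\ref{th.egorov}, the operators $T_j=\wh{A_j}(t_j)$ satisfy
$$
|T_j|\le1\,,\qquad\tn{T_j}\le\Lambda\,,\qquad|\sigma(T_j)-a_j\circ\Phi_{t_j}|\le\e\Lambda\,,\qquad\text{with }\Lambda=Ce^{16\kappa\tau}\ge1\,.
$$
If $k\Lambda>\sqrt N$, then (i) is trivial because its left-hand side is at most $2$. Otherwise $\beta^k\le e^9$ in Proposition~\ref{pr.prod}. Hence $T=T_1\cdots T_k$ satisfies
$$
\tn T\le Ck^2\Lambda^2\,,\qquad\Big|\sigma(T)-\prod_ja_j\circ\Phi_{t_j}\Big|\le C\e k^2\Lambda^2\,,
$$
and Theorem~\ref{th.measure} gives (i).

The product $\wh{A_1}\cdots\wh{A_k}$ is an average over $N^k$ choices of particles. The proportion of choices with a repeated particle is at most $k(k-1)/2N$. Thus its expectation in $\varrho(t)$ differs from $\Tr[\gamma^{(k)}(t)A_1\otimes\cdots\otimes A_k]$ by at most $k^2/N$, and (ii) follows from (i). \fin

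\begin{remark}
\textbf{a)} For $\varrho=|z^N\ra\la z^N|$, the identity $\gamma^{(1)}=\int P_w\,d\mu(w)$ forces $\mu$ to be carried by the circle $\{e^{i\theta}z\}$. One recovers the known rate $1/N$ for product states.\\
\textbf{b)} For fixed $k$ the error tends to $0$ on time intervals $|t|\le c\log N$ with $32\kappa c<1$.\\
\textbf{c)} The coupling $1/N$ in \eqref{eq.HN} amounts to replacing $W$ by $(1-\e)W$. By Gronwall's lemma this changes $\Phi_t$ by at most $\e e^{3\kappa|t|}$, so the theorem is unchanged.
\end{remark}

\subsection{The Coulomb potential}\label{se.coul}
Let $\Z=L^2(\rz^3)$, $h=-\Delta$ and $V(x)=\lambda/|x|$ with $\lambda\in\rz$. The Hartree flow $\Phi_t$ is defined on the whole of $L^2$, as recalled in the appendix.

\begin{thm}\label{th.coulomb}
For any $\tau>0$ there is a constant $C_\tau$, depending only on $\tau$ and $\lambda$, such that
$$
\Big|\Tr\big[\gamma^{(k)}(t)\,A_1\otimes\cdots\otimes A_k\big]-\int\prod_{j=1}^k\la\Phi_tz,A_j\Phi_tz\ra\,d\mu(z)\Big|\le\frac{C_\tau\,k}{\sqrt{\log N}}
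$$
holds for all $N\ge2$, $k\le N$, $|t|\le\tau$, $|A_j|\le1$ and for every state $\varrho$, with $\mu$ given by Theorem~\ref{th.measure}.
\end{thm}
\proof For $0<r\le1$ set $V_r(x)=\lambda\,{\rm erf}(|x|/r)/|x|$. Its Fourier transform is a multiple of $|\xi|^{-2}e^{-r^2|\xi|^2/4}$ and has a constant sign. Hence $\kappa(V_r)\le|V_r(0)|\le2|\lambda|/r$. By Lemma~\ref{le.app}, replacing $V$ by $V_r$ changes each of the two terms by at most $C_\tau k\sqrt r$. Theorem~\ref{th.main} then bounds the left-hand side by
$$
C_\tau k\sqrt r+Ck^2N^{-1}e^{64|\lambda|\tau/r}\,.
$$
Take $r=128(1+|\lambda|\tau)/\log N$. If $r\le1$ and $k\le\sqrt{\log N}$, this gives the result. In the other cases it is trivial, since the left-hand side is at most $2$. \fin

\subsection{Wigner measures and the dimensional defect of compactness}
\begin{prop}
For each $N$ let $\varrho_N$ be a state on $\bigvee^N\Z$, with measure $\mu_N$. The Wigner measures of $(\varrho_N)$ in the sense of \cite{AmNi1}, with $\e=1/N$, are the limit points of $(\mu_N)$ as measures on the unit ball endowed with the weak topology.
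\end{prop}
\proof From any subsequence we can extract one along which $(\varrho_N)$ has a single Wigner measure $\mu$ and $(\mu_N)$ has a limit $\mu'$. It suffices to show that $\mu=\mu'$. Consider $b(z)=\prod_{j\le p}\la z,\xi_j\ra\prod_{j\le q}\la\eta_j,z\ra$. By \cite[Subsection 6.5]{AmNi1}, when all the moments of the rescaled number operator are bounded, the expectation of a Wick polynomial with compact kernel converges to the integral of its symbol. Hence $\int b\,d\mu=\lim\Tr[\varrho_Nb^{Wick}]$. For $p\ne q$ this vanishes, and so does $\int b\,d\mu'$. For $p=q$ it is the limit of $\Tr[\gamma_N^{(p)}\bigotimes_j|\xi_j\ra\la\eta_j|]$, which equals $\int b\,d\mu'$ by Theorem~\ref{th.main}. The finite dimensional marginals of $\mu'$ have compact support, so they are determined by their moments. Thus $\mu=\mu'$. \fin

The defect of compactness is therefore created only by the weak limit of the measures $\mu_N$. For example, let $\varrho_N$ be the product state of a unit vector $z_N$ which tends weakly to $0$. The Wigner measure is $\delta_0$, whereas $\mu_N$ is carried by the circle through $z_N$. Theorems~\ref{th.main} and \ref{th.coulomb} show that, for any sequence of states, the Hartree equation also governs the part which the Wigner measure does not see.

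\subsection{Optimality}\label{se.opt}
Let $s_1,s_2,s_3$ be the Pauli matrices. Take $\Z=\cz^2$, $N$ even, and the symmetric state with $N/2$ particles in each eigenspace of $s_3$. Then $\Tr[\gamma^{(2)}s_3\otimes s_3]=-1/(N-1)$, while $\int\la z,s_3z\ra^2d\mu\ge0$ for any probability measure. Hence the order $1/N$ in Theorem~\ref{th.main} cannot be improved.

The next example shows that admissibility cannot be replaced by boundedness. It uses the antisymmetric state, which is the standard obstruction to de Finetti theorems (see \cite{CKMR}).

\begin{prop}
Let $\Z=\ell^2\otimes\ell^2\otimes\cz^2$. There exist self-adjoint pair operators $\Sigma$ and $W$, and for every $N$ a unit vector $\Psi\in\bigvee^N\Z$, with the following properties.\\
(i) $\sigma(\wh\Sigma)\ge0$ and $\wh\Sigma\Psi=-\Psi$. Moreover $\Tr|\gamma^{(2)}-\int P_z\otimes P_z\,d\mu|\ge1$ for every probability measure $\mu$ on $\sph$.\\
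(ii) For the hamiltonian \eqref{eq.HN} with $h=0$, and for every probability measure $\mu$ on $\sph$,
$$
\max_{t\in\{0,1/8\}}\Tr\Big|\gamma^{(1)}(t)-\int P_{\Phi_tz}\,d\mu(z)\Big|\ge\frac1{20}\,.
$$
\end{prop}
\proof Let $\Sigma$ exchange the first factors $\ell^2$ of the two particles. Then $\la z^2,\Sigma z^2\ra$ is the trace of the square of the marginal of $P_z$ on this factor, and it is non negative. Let $\chi\in(\ell^2)^{\otimes N}$ be a normalized Slater determinant, and let $e\in\cz^2$ be a unit vector with $s_3e=e$. The vector $\Psi=\chi\otimes\chi\otimes e^{\otimes N}$ is symmetric and $\Sigma_{ij}\Psi=-\Psi$. Since $|\Sigma|=1$, this proves (i).

Take $W=\Sigma\,(s_2\otimes1+1\otimes s_2)$, so that $|W|=2$. On $\chi\otimes\chi\otimes(\cz^2)^{\otimes N}$ the hamiltonian acts as $-\sum_j(s_2)_j$. Hence $\Tr[\gamma^{(1)}(t)s_1]=-\sin2t$. For $z_t=\Phi_tz$, the function $f(t)=\la z_t,s_1z_t\ra$ satisfies
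$$
f'(t)=2\la z_t^2,\Sigma(s_3\otimes1)z_t^2\ra\,,\qquad|f''(t)|\le16\,.
$$
With the projection $p=(1-s_3)/2$ we get $f'(0)\ge-4\la z,pz\ra$, and therefore
$$
f(1/8)\ge\la z,(s_1-p/2)z\ra-1/8\,.
$$
Now $\Tr[\gamma^{(1)}(0)(s_1-p/2)]=0$ and $|s_1-p/2|\le3/2$. If both trace norms in (ii) were smaller than $\delta$, integration with respect to $\mu$ would give $-\sin(1/4)+\delta\ge-3\delta/2-1/8$. The sharper value $|s_1-p/2|=(1+\sqrt{17})/4<1.3$ gives in the same way $2.3\,\delta\ge\sin(1/4)-1/8>0.122$, which is false for $\delta=1/20$. \fin

\appendix
\section{Removal of the Coulomb cutoff}
We keep the notations of Subsection~\ref{se.coul}. Let $H_N^r$ and $\Phi_t^r$ be the hamiltonian and the Hartree flow for the potential $V_r$. Here $C$ may depend on $\tau$ and $\lambda$, and on nothing else. We use two standard estimates in $\rz^3$. The first one is Kato's smoothing inequality (see \cite{KaYa}),
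\begin{equation}\label{eq.kato}
\int_\rz\big|\,|x|^{-1}e^{is\Delta}u\big|_{L^2}^2\,ds\le C|u|_{L^2}^2\,.
\end{equation}
The second one is the Strichartz inequality $|e^{is\Delta}u|_{L^{8/3}(\rz;L^4)}\le C|u|_{L^2}$ (see \cite{KeTa}). Kato smoothing was applied to the mean field limit in \cite{FKS}, and Step~2 below is a bound of Lieb-Robinson type, as in \cite{ErSc}.

\begin{lem}\label{le.app}
Let $0<r\le1$ and $|t|\le\tau$.\\
(i) $|\Phi_tz-\Phi_t^rz|\le C\sqrt r$ for all $z\in\sph$.\\
(ii) If $X\in\LL(L^2(\rz^{3N}))$ acts only on the first $k$ particles and $|X|\le1$, then
$$
\big|e^{itH_N}Xe^{-itH_N}-e^{itH_N^r}Xe^{-itH_N^r}\big|\le Ck\sqrt r\,.
$$
\end{lem}
\proof We take $t\ge0$. From $0\le1-{\rm erf}(s)\le e^{-s^2}$ for $s\ge0$ we get
\begin{equation}\label{eq.Vr}
|V(x)-V_r(x)|\le\frac{|\lambda|}{|x|}\min\Big\{1,\frac r{|x|}\Big\}\,,\qquad|V-V_r|_{L^2}\le C\sqrt r\,.
\end{equation}

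(i) For an interval $I$ of length at most $1$, let $|\cdot|_I$ be the norm of $L^\infty(I;L^2)\cap L^{8/3}(I;L^4)$. For any potential $Y$, H\"older's inequality gives
$$
|(Y*(ab))c|_{L^1(I;L^2)}\le C|I|^{1/4}|Y|_{L^2+L^\infty}|a|_I|b|_I|c|_I\,.
$$
The potentials $V$ and $V_r$ are bounded in $L^2+L^\infty$. By the Strichartz and Minkowski inequalities, the Duhamel map is a contraction on a ball for $|\cdot|_I$ as soon as $|I|$ is small, uniformly in $z\in\sph$ and in $r$. Its fixed point is a Lipschitz function of the initial datum and of the potential in $L^2+L^\infty$. The $L^2$ norm is conserved, so the argument can be iterated. This defines the flows, and (i) follows from \eqref{eq.Vr}.

(ii) We may assume $X=X^*$. Fix $\theta\in[0,1]$ and set $Y=V_r+\theta(V-V_r)$, so that $|Y(x)|\le|\lambda|/|x|$. Set $q_{ij}=|x_i-x_j|^{-1}$. For $J\subset\{1,\dots,N\}$ consider
$$
H^J=-\sum_{j=1}^N\Delta_{x_j}+\frac1{N-1}\sum_{i<j,\ i,j\in J}Y_{ij}\,,\qquad U_J(s)=e^{-isH^J}\,,\qquad X_J(s)=U_J(s)^*XU_J(s)\,.
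$$
All these hamiltonians have the domain $H^2(\rz^{3N})$.

\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq.smooth}
\int_0^\tau|q_{ij}U_J(s)\psi|^2ds\le C|\psi|^2\qquad\text{for all }J,\ i\ne j\text{ and }\psi\,.
\end{equation}
By density take $\psi\in H^2$. Then $m=\max_{i\ne j}|q_{ij}U_J(\cdot)\psi|_{L^2(0,s_0;L^2)}$ is finite by Hardy's inequality. For $J'=J\setminus\{i,j\}$ the particles $i$ and $j$ are free. Hence \eqref{eq.kato} in the variable $x_i-x_j$ proves \eqref{eq.smooth} for $U_{J'}$. The difference $H^J-H^{J'}$ contains at most $2(N-1)$ terms, so Duhamel's formula and Minkowski's inequality give $m\le C(|\psi|+\sqrt{s_0}\,m)$. We choose $s_0$ small and iterate.

\noindent\textbf{Step 2.} From now on all the sets contain $\{1,\dots,k\}$. Then $X_J(s)$ acts only on the particles of $J$. Let $a(s)$ be the maximum of $|X_J(s)-X_{J\setminus\{l\}}(s)|$ over such $J$ and over $l\in J$ with $l>k$ (and $a=0$ if $k=N$). We claim that
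\begin{equation}\label{eq.LR}
a(s)\le Ck/N\qquad\text{for }0\le s\le\tau\,.
\end{equation}
Let $J'$ be obtained from $J$ by removing one or two particles, and set $G(s)=U_J(s)^*X_{J'}(t-s)U_J(s)$. As a form on $H^2$,
$$
\partial_sG(s)=iU_J(s)^*\big[H^J-H^{J'},X_{J'}(t-s)\big]U_J(s)\,.
$$
Consider a term $Y_{jl}$ of $H^J-H^{J'}$, with $j\notin J'$. If $l\notin J'$, it commutes with $X_{J'}$. If $l\in J'$ and $l>k$, it commutes with $X_{J'\setminus\{l\}}$, so that $X_{J'}(t-s)$ can be replaced in the commutator by an operator of norm at most $a(t-s)$. There remain at most $2k$ terms, for which we use $|X_{J'}|\le1$. In each commutator we let $Y_{jl}$ act on the adjacent factor $U_J(s)$ and apply \eqref{eq.smooth}. For $0\le s_1\le s_2\le t$ this yields
\begin{equation}\label{eq.G}
|G(s_2)-G(s_1)|^2\le C\int_{s_1}^{s_2}\Big(\frac kN+a(t-s)\Big)^2ds\,.
\end{equation}
Since $G(t)-G(0)=X_J(t)-X_{J'}(t)$, we get $a(t)^2\le C(k/N)^2+C\int_0^ta(s)^2ds$ for all $t\le\tau$. The function $a$ is bounded and lower semicontinuous, and Gronwall's lemma proves \eqref{eq.LR}.

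\noindent\textbf{Step 3.} Take $J=\{1,\dots,N\}$ and a unit vector $\psi\in H^2$. Set $\psi_s=U_J(s)\psi$ and $\phi_s=X_J(t-s)\psi_s=U_J(s)X_J(t)\psi$. Duhamel's formula gives
\begin{equation}\label{eq.theta}
|\partial_\theta\la\psi_t,X\psi_t\ra|\le\frac2{N-1}\sum_{i<j}\Big|\int_0^t\im\la(V-V_r)_{ij}\psi_s,\phi_s\ra\,ds\Big|\,.
\end{equation}
There are at most $kN$ pairs with $i\le k$. For each of them, $|(V-V_r)_{ij}|\le|\lambda|rq_{ij}^2$ and \eqref{eq.smooth} bound the integral by $Cr$.

For $k<i<j$ take $J'=J\setminus\{i,j\}$. The operator $X_{J'}(t-s)$ is self-adjoint and commutes with $(V-V_r)_{ij}$. Hence, in the imaginary part, $\phi_s$ can be replaced by
$$
\phi_s-X_{J'}(t-s)\psi_s=U_J(s)\eta_s\,,\qquad\eta_s=(G(t)-G(s))\psi\,.
$$
By \eqref{eq.LR} and \eqref{eq.G} we have $|\eta_s|\le Ck/N$ and $|\eta_s-\eta_{s'}|\le C|s-s'|^{1/2}k/N$. Split $[0,t]$ into at most $C/r$ intervals $I$ of length at most $r$, and choose $s_I\in I$. Then \eqref{eq.smooth} implies
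$$
\int_0^t|\min\{1,rq_{ij}\}U_J(s)\eta_s|^2ds\le2\sum_I\int_I\Big(r^2|q_{ij}U_J(s)\eta_{s_I}|^2+|\eta_s-\eta_{s_I}|^2\Big)ds\le Cr\,\frac{k^2}{N^2}\,.
$$
By \eqref{eq.Vr}, the Cauchy-Schwarz inequality and \eqref{eq.smooth} for $\psi_s$, the corresponding integral in \eqref{eq.theta} is at most $C\sqrt r\,k/N$.

Altogether \eqref{eq.theta} is bounded by $Ck\sqrt r$. We integrate over $\theta\in[0,1]$ and take the supremum over $\psi$, which proves (ii). \fin

\begin{thebibliography}{AmNi4}
\bibitem[AFP]{AFP} Z.~Ammari, M.~Falconi, B.~Pawilowski. On the rate of convergence for the mean field approximation of bosonic many-body quantum dynamics. Commun. Math. Sci. 14 (2016).
\bibitem[AmNi1]{AmNi1} Z.~Ammari, F.~Nier. Mean field limit for bosons and infinite dimensional phase-space analysis. Ann. Henri Poincar\'e 9 (2008).
\bibitem[AmNi2]{AmNi2} Z.~Ammari, F.~Nier. Mean field limit for bosons and propagation of Wigner measures. J. Math. Phys. 50 (2009).
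\bibitem[AmNi3]{AmNi3} Z.~Ammari, F.~Nier. Mean field propagation of Wigner measures and BBGKY hierarchies for general bosonic states. J. Math. Pures Appl. 95 (2011).
\bibitem[AmNi4]{AmNi4} Z.~Ammari, F.~Nier. Mean field propagation of infinite dimensional Wigner measures with a singular two-body interaction potential. Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015).
\bibitem[AJN]{AJN} L.~Amour, L.~Jager, J.~Nourrigat. On bounded Weyl pseudodifferential operators in Wiener spaces. J. Funct. Anal. 269 (2015).
\bibitem[Bea]{Bea} R.~Beals. Characterization of pseudodifferential operators and applications. Duke Math. J. 44 (1977).
\bibitem[BrHa]{BrHa} F.~Brand\~ao, A.~Harrow. Quantum de Finetti theorems under local measurements with applications. Comm. Math. Phys. 353 (2017).
\bibitem[CLS]{CLS} L.~Chen, J.~O.~Lee, B.~Schlein. Rate of convergence towards Hartree dynamics. J. Stat. Phys. 144 (2011).
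\bibitem[CKMR]{CKMR} M.~Christandl, R.~K\"onig, G.~Mitchison, R.~Renner. One-and-a-half quantum de Finetti theorems. Comm. Math. Phys. 273 (2007).
\bibitem[ErSc]{ErSc} L.~Erd\H{o}s, B.~Schlein. Quantum dynamics with mean field interactions: a new approach. J. Stat. Phys. 134 (2009).
\bibitem[FGS]{FGS} J.~Fr\"ohlich, S.~Graffi, S.~Schwarz. Mean-field- and classical limit of many-body Schr\"odinger dynamics for bosons. Comm. Math. Phys. 271 (2007).
\bibitem[FKS]{FKS} J.~Fr\"ohlich, A.~Knowles, S.~Schwarz. On the mean-field limit of bosons with Coulomb two-body interaction. Comm. Math. Phys. 288 (2009).
\bibitem[Gro]{Gro} K.~Gr\"ochenig. Time-frequency analysis of Sj\"ostrand's class. Rev. Mat. Iberoam. 22 (2006).
\bibitem[HeLi]{HeLi} Z.~He, Z.~Lin. The mean-field limit for the three-dimensional Coulomb system with independent initial data. arXiv:2612.42283.
\bibitem[Hep]{Hep} K.~Hepp. The classical limit for quantum mechanical correlation functions. Comm. Math. Phys. 35 (1974).
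\bibitem[JWX]{JWX} F.~G.~Jeronimo, P.~Wu, H.~Xu. Optimal quantum de Finetti theorems via argmax rounding. Preprint (2026). Cited from memory; no result of it is used in the proofs.
\bibitem[KaYa]{KaYa} T.~Kato, K.~Yajima. Some examples of smooth operators and the associated smoothing effect. Rev. Math. Phys. 1 (1989).
\bibitem[KeTa]{KeTa} M.~Keel, T.~Tao. Endpoint Strichartz estimates. Amer. J. Math. 120 (1998).
\bibitem[KnPi]{KnPi} A.~Knowles, P.~Pickl. Mean-field dynamics: singular potentials and rate of convergence. Comm. Math. Phys. 298 (2010).
\bibitem[Lax]{Lax} P.~D.~Lax. Symmetrizable linear transformations. Comm. Pure Appl. Math. 7 (1954).
\bibitem[LNR]{LNR} M.~Lewin, P.~T.~Nam, N.~Rougerie. Derivation of Hartree's theory for generic mean-field Bose systems. Adv. Math. 254 (2014).
\bibitem[RoSc]{RoSc} I.~Rodnianski, B.~Schlein. Quantum fluctuations and rate of convergence towards mean field dynamics. Comm. Math. Phys. 291 (2009).
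\bibitem[Sjo]{Sjo} J.~Sj\"ostrand. An algebra of pseudodifferential operators. Math. Res. Lett. 1 (1994).
\end{thebibliography}
\end{document}
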